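\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[top=25mm, bottom=25mm, left=25mm, right=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\def\eps{\varepsilon}
\def\Pb{\mathbb{P}}

\title{Cyclic subsets of tournaments:\\ sharp bounds from the Hamiltonicity threshold to regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Keep each vertex of an $n$-vertex tournament independently with probability $p$. Hunter, Liu, Milojevi\'c and Sudakov determined, up to an additive $o(1)$, how likely the resulting subtournament is to be Hamiltonian when $p$ is fixed and the minimum semidegree exceeds the Hamiltonicity threshold by a constant. We settle the problem for every minimum semidegree at or above the threshold and every $p$ with $pn\to\infty$, by finding the largest possible probability of failure up to a factor $1+O(e^{-cpn})$. This follows from a sharp count of the non-Hamiltonian subtournaments of each order. For one in every three values of the semidegree, we also show that the exact extremal tournaments are blow-ups of the cyclic triangle, provided that $pn$ is at least a large multiple of $\log n$.
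\end{abstract}

\section{Introduction}

Degree conditions which force a Hamilton cycle usually force much more, and there are many ways to measure this surplus. One of them is to count the \emph{cyclic} subsets of a graph or digraph, that is, the vertex sets of its cycles. Equivalently, one asks how likely a random induced subgraph is to be Hamiltonian. Erd\H{o}s and Faudree conjectured that a positive proportion of the vertex subsets of any $(n+1)$-regular graph on $2n$ vertices are cyclic. Dragani\'c, Keevash and M\"uyesser \cite{DKM} proved this, with the optimal proportion $1/2-o(1)$. Since then, Sun, Wei and Yang \cite{SWY} have obtained an analogue for clique factors, and Liu, Niu, Wang and Yan \cite{LNWY} have counted cyclic subsets of dense regular graphs below Dirac's threshold. For general results on connectivity of graphs under vertex sampling, see Christoph, Hunter and Sudakov \cite{CHS}.

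This paper is about tournaments, where all cycles are directed and sets of fewer than three vertices are regarded as non-cyclic. By Camion's theorem \cite{C}, a set of at least three vertices is cyclic exactly when it induces a strongly connected tournament. Write $\delta^0(T)$ for the \emph{minimum semidegree} of $T$, the least of all its in-degrees and out-degrees. The threshold for Hamiltonicity of an $n$-vertex tournament is $\delta^0(T)\geq (n-1)/4$. Let $T_p$ be the subtournament obtained by keeping each vertex independently with probability $p$. The closest earlier result, and our starting point, is the following.

\begin{theorem}[Hunter, Liu, Milojevi\'c and Sudakov \cite{HLMS}]\label{thm:HLMS}
Fix $p\in(0,1)$ and an integer $t\geq 1$. If $T$ has $n$ vertices and $\delta^0(T)\geq\lfloor\frac{n-1-t}{4}\rfloor+t$, then $T_p$ is Hamiltonian with probability at least $1-(1-p)^t-o(1)$. When $n-t\equiv 1\pmod 4$, the exponent $t$ may be replaced by $t+1$.
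\end{theorem}

This is tight for fixed $p$ and $t$, and it is noted in \cite{HLMS} that $p$ may also tend to zero sufficiently slowly. However, the theorem only distinguishes between semidegrees within a constant of $n/4$. For all larger ones, up to $(n-1)/2$, it says just that the probability of failure is $o(1)$. We determine this probability asymptotically throughout the range. At the far end the answer takes a simple form.

\begin{theorem}\label{thm:regular}
For odd $n$, the maximum number of non-cyclic subsets in an $n$-vertex regular tournament is $(3+o(1))\,2^{\lfloor 2n/3\rfloor}$.
\end{theorem}

The example to keep in mind is a \emph{blow-up of the cyclic triangle}. This is a tournament with a partition $V_1\cup V_2\cup V_3$ such that $V_1\Rightarrow V_2\Rightarrow V_3\Rightarrow V_1$, where $U\Rightarrow W$ means that $u\to w$ for all $u\in U$ and $w\in W$. A set which meets exactly two of the parts is non-cyclic, so each part gives one way to fail.

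For the general statement, let $n\geq3$ and $\delta$ be integers with $\frac{n-1}{4}\leq\delta\leq\frac{n-1}{2}$, and put
\[
d=n-1-2\delta,\qquad s=\Big\lceil\frac{n-2d}{3}\Big\rceil=\Big\lceil\frac{4\delta-n+2}{3}\Big\rceil,\qquad a=\frac{n+d}{3}.
\]
Let $\mathcal T(n,\delta)$ be the family of $n$-vertex tournaments with $\delta^0(T)\geq\delta$. These are the tournaments in which $|d^+(v)-d^-(v)|\leq d$ for every vertex $v$. If $d\geq1$, call a triple of integers $x=(x_1,x_2,x_3)$ \emph{admissible} if
\[
x_1+x_2+x_3=n\qquad\text{and}\qquad |x_i-x_j|\leq d\ \text{ for all }i,j.
\]
If $d=0$, the only admissible triple is, by definition, $(s,s,s)$. Our main theorem is as follows.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that the following holds for all $n,\delta$ as above and all $p\in(0,1)$. Let $\Phi$ be the maximum of $(1-p)^{x_1}+(1-p)^{x_2}+(1-p)^{x_3}$ over all admissible triples. Then
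\[
(1-Ce^{-cpn})\,\Phi\ \leq\ \max_{T\in\mathcal T(n,\delta)}\Pb[T_p\text{ is not Hamiltonian}]\ \leq\ (1+Ce^{-cpn})\,\Phi .
\]
\end{theorem}

Theorem~\ref{thm:regular} is the case $d=0$, $p=1/2$. To compare with Theorem~\ref{thm:HLMS}, note that an admissible triple with $x_1\leq x_2\leq x_3$ has $x_1\geq s$ and $x_2\geq (n-d)/3>n/6$. Moreover, if $d\geq1$ then $s\leq n/3$, and for every integer $y$ with $s\leq y\leq n/3$ the triple
\begin{equation}\label{eq:triple}
x(y)=\big(y,\ \max\{y,\,n-d-2y\},\ \min\{y+d,\,n-2y\}\big)
\end{equation}
is admissible, since it has sum $n$ and its entries lie in $[y,y+d]$. Hence
\[
(1-p)^s\leq\Phi\leq(1-p)^s+2(1-p)^{(n-d)/3}.
\]
After adjusting the constants, we obtain
\[
\Pb[T_p\text{ is Hamiltonian}]\geq 1-(1-p)^s-Ce^{-cpn}\qquad\text{for all }T\in\mathcal T(n,\delta).
\]
The hypothesis of Theorem~\ref{thm:HLMS} gives $s\geq t$, and $s\geq t+1$ if $n-t\equiv1\pmod 4$. So that theorem holds with an exponentially small error, with no need to fix $t$ or $p$. Theorem~\ref{thm:main} says more, because its error is relative, and $\Phi$ can itself be exponentially small.

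We derive Theorem~\ref{thm:main} from a finer result, which treats subsets of each size separately. Let $N_m(T)$ denote the number of non-cyclic $m$-subsets of $V(T)$. (For earlier work on counting strongly connected subtournaments of a given small order, see Savchenko \cite{Sav}.)

\begin{theorem}\label{thm:sizes}
There are absolute constants $c,C>0$ such that the following hold for all $n,\delta$ as above.
\begin{enumerate}
\item[(a)] For every $T\in\mathcal T(n,\delta)$ there is an admissible triple $x$ such that, for all $0\leq m\leq n$,
\[
N_m(T)\leq\sum_{i=1}^3\binom{n-x_i}{m}+Ce^{-cm}\binom{n-s}{m}.
\]
\item[(b)] For every admissible triple $x$ there is $T\in\mathcal T(n,\delta)$ such that, for all $0\leq m\leq n$,
\[
N_m(T)\geq\sum_{i=1}^3\binom{n-x_i}{m}-Ce^{-cm}\binom{n-s}{m}.
\]
\end{enumerate}
\end{theorem}

Some admissible triple contains $s$, so this determines the maximum of $N_m(T)$ up to a factor $1+O(e^{-cm})$. For $m>n-s$ it says that all $m$-sets are cyclic, which is Thomassen's bound \cite{T} on the connectivity of a tournament in terms of its irregularity.

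When $3\mid n-2d$, the definition of $s$ involves no rounding, $a=s+d$ is an integer, and we can describe the extremal tournaments. In this case, call $T$ \emph{standard} if it is a blow-up of the cyclic triangle with $|V_1|=|V_2|=a$ and $|V_3|=s$ in which $T[V_1]$ and $T[V_2]$ are regular.

\begin{theorem}\label{thm:exact}
There is an absolute constant $K$ such that the following hold whenever $3\mid n-2d$.
\begin{enumerate}
\item[(a)] If $K\log n\leq m\leq n-s$, then every $T\in\mathcal T(n,\delta)$ which maximizes $N_m(T)$ is standard. If also $m>a$, the maximum is exactly $\binom{n-s}{m}+2\binom{n-a}{m}$.
\item[(b)] If $K\log n/n\leq p<1$, then every $T\in\mathcal T(n,\delta)$ which minimizes $\Pb[T_p\text{ is Hamiltonian}]$ is standard.
\end{enumerate}
\end{theorem}

We point out two consequences. First, take $n=4k+3$ large and $\delta=k+1$, which is the Hamiltonicity threshold. Here $s=1$ and $a=2k+1$, and the standard tournaments are the examples used in \cite{HLMS} to show that the proportion $1/2-o(1)$ of cyclic subsets is optimal. A standard tournament has $(2^a-1)^2$ cyclic subsets meeting all three parts, and its other cyclic subsets lie inside $V_1$ or $V_2$. By Theorems~\ref{thm:exact} and~\ref{thm:regular}, the minimum number of cyclic subsets is therefore
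\[
2^{n-1}-(6+o(1))\,2^{\lfloor (n-1)/3\rfloor}.
\]

Second, in the range of Theorem~\ref{thm:HLMS} one construction is asymptotically optimal for every $p$, but this is not so in general. Let $n\equiv2\pmod 6$ and $\delta=n/2-3$, so that $d=5$ and $n=3s+8$. By convexity, $\Phi$ is attained at $(s,s+3,s+5)$ or at $(s+1,s+1,s+6)$. With $q=1-p$, the value of the first triple minus that of the second is
\[
q^s(1-q)^2(1+q)(1-q-q^3).
\]
Thus the optimal construction changes at $p\approx0.318$.

\medskip

We end the introduction with the constructions, which prove Theorem~\ref{thm:sizes}(b). Call a tournament \emph{almost regular} if $|d^+(v)-d^-(v)|\leq1$ for all $v$. Such tournaments exist in every order.

If $x_1+x_2+x_3=n$, take a blow-up of the cyclic triangle with almost regular parts of sizes $x_1,x_2,x_3$, as in \cite{HLMS}. Every vertex has $|d^+(v)-d^-(v)|\leq d+1$. This difference has the parity of $n-1$, which is that of $d$, so it is at most $d$.

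It remains to treat $d=0$ and $3\nmid n$, where $n$ is odd. We start from a blow-up with almost regular parts and add a vertex $w$. In each part of even size, $w$ sends edges to the half of the vertices whose out-degree within the part exceeds their in-degree, and receives edges from the other half. If $n=3k+1$, then $k$ is even and we use three parts of size $k$. If $n=3k+2$, then $k$ is odd; we use $|V_1|=|V_2|=k$ and $|V_3|=k+1$, and put $V_1\Rightarrow\{w\}\Rightarrow V_2$. Both tournaments are regular, and $s=k+1$.

In each construction we have three pairs $P\Rightarrow Q$ whose unions have sizes $n-x_1$, $n-x_2$ and $n-x_3$. They are the pairs $(V_i,V_{i+1})$, except that in the last construction $(V_1,V_2)$ is replaced by $(V_1,V_2\cup\{w\})$. Let $Z_i=V_i$, again except that $Z_2=V_2\cup\{w\}$ in the last construction. A set which lies in one of the three unions but in no $Z_i$ is non-cyclic, and it lies in only one of the unions. Also $|Z_i|\leq\frac56(n-s)$: this is clear for $d=0$, and for $d\geq1$ it follows from $x_1\geq s$ and $x_2>n/6$, where $x_1\leq x_2\leq x_3$. Therefore
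\[
N_m(T)\geq\sum_{i=1}^3\binom{n-x_i}{m}-3\sum_{i=1}^3\binom{|Z_i|}{m}\geq\sum_{i=1}^3\binom{n-x_i}{m}-9\Big(\frac56\Big)^m\binom{n-s}{m}.
\]

\section{Proof overview}\label{sec:overview}

From now on $T\in\mathcal T(n,\delta)$ has vertex set $V$, and $e(U,W)$ is the number of edges directed from $U$ to $W$. The letters $c,C$ denote positive absolute constants which may change between occurrences. We use the convention $\binom{y}{r}=0$ when $y<r$ or $r<0$, and write
\[
f(y)=\binom{n-y}{m},\qquad \eta=2^{-10},\qquad\rho=2^{-15},\qquad\eps=\rho^3 .
\]
In the three lemmas below, and in Sections~\ref{sec:containers} and~\ref{sec:tight}, we assume that $n\geq n_0$ for a large absolute constant $n_0$.

A non-cyclic set of size $m\geq3$ can be split into non-empty sets $P\Rightarrow Q$. Summing the in-degrees over $P$ and the out-degrees over $Q$ gives
\begin{equation}\label{eq:basic}
n-d=2\delta+1\leq|P|+2(n-m)\qquad\text{and}\qquad n-d\leq|Q|+2(n-m).
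\end{equation}
Adding these yields $3(n-m)\geq n-2d$, that is, $m\leq n-s$. This is the computation behind Thomassen's bound, and an approximate form of it drives the proof in \cite{HLMS}. We use it repeatedly as well. On the other hand, we never ask whether the sample inherits the degrees of $T$. The probability that it does not can be far larger than the probability we want to estimate.

Instead, we group the non-cyclic sets by approximate versions of the pair $(P,Q)$. A \emph{$\gamma$-cut} is a pair $(A,B)$ of non-empty vertex sets, possibly overlapping, such that each vertex of $A$ has at most $\gamma n$ in-neighbours in $B$, and each vertex of $B$ has at most $\gamma n$ out-neighbours in $A$. Its \emph{separator} is $X=V\setminus(A\cup B)$. The cut \emph{captures} a set $S$ if $S$ can be split into non-empty sets $P\subseteq A$ and $Q\subseteq B$ with $P\Rightarrow Q$. It \emph{contains} a cut $(A',B')$ if $A'\subseteq A$ and $B'\subseteq B$, in which case it captures every set that $(A',B')$ captures. Finally,
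\begin{itemize}
\item a \emph{tight cut} is an $\eps$-cut with $|X|\leq s+\eps n$, and
\item a \emph{good cut} is an $\eta$-cut with $|A\setminus B|,|B\setminus A|\geq n/4$.
\end{itemize}

The first lemma reduces the problem to tight cuts.

\begin{lemma}\label{lem:containers}
For every $m\geq3$, all but at most $Ce^{-cm}f(s)$ non-cyclic $m$-sets are captured by a tight cut.
\end{lemma}

There may be very many tight cuts, so a union bound over them would lose the leading constant. The second lemma merges them into at most three good cuts.

\begin{lemma}\label{lem:structure}
If $T$ has a tight cut, then one of the following holds.
\begin{enumerate}
\item[(i)] Some good cut contains every tight cut.
\item[(ii)] There are good cuts $(A_i,B_i)$ with separators $X_i$, for $i\in\mathbb Z_3$, such that every tight cut is contained in one of them, and $A_i\subseteq X_{i+1}$ and $B_i\subseteq X_{i-1}$ for all $i$.
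\end{enumerate}
\end{lemma}

The separator of a good cut can be smaller than $s$, but then the degree condition forces edges from $B$ to $A$. These edges are spread over many vertices, and we show that they obstruct the captured sets at least as well as the missing separator vertices would. This is expressed by an integer weight.

\begin{lemma}\label{lem:weight}
Every good cut $(A,B)$ with separator $X$ can be assigned an integer $z\geq\max\{|X|,s\}$, called its weight, with the following properties.
\begin{enumerate}
\item[(a)] We have $|A|+2z\geq n-d$ and $|B|+2z\geq n-d$.
\item[(b)] For every $m\geq512$, the cut captures at most $(1+2e^{-m/6})f(z)$ sets of size $m$.
\item[(c)] If $3\mid n-2d$, $z=s$ and $T$ is not standard, then for every $m\geq3$ the cut captures at most $f(s)-\binom{n-s-3}{m-3}$ sets of size $m$.
\end{enumerate}
\end{lemma}

Together the lemmas bound $N_m(T)$ by $f(z_1)+f(z_2)+f(z_3)$ plus a small error, where the weights $z_i$ satisfy a few linear inequalities. What is left is an optimization over three integers. We prove Lemma~\ref{lem:containers} in Section~\ref{sec:containers} and Lemmas~\ref{lem:structure} and~\ref{lem:weight} in Section~\ref{sec:tight}. The theorems are deduced in Section~\ref{sec:completing}.

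\section{Subsets captured by no tight cut}\label{sec:containers}

We use the fingerprint idea of Kleitman and Winston \cite{KW}, which underlies the method of graph containers. DeBiasio \cite{DeB} recently applied that method in a similar way, to pairs of sets with no edges from one to the other, in order to study random subsets of robust outexpanders.

For $P_0,Q_0\subseteq V$, let $W$ be the set of common out-neighbours of $P_0$, and let $U$ be the set of common in-neighbours of $Q_0$. For the empty set, both notions mean all of $V$. Define
\[
A(P_0,Q_0)=\{v\in U:|N^-(v)\cap W|\leq\eps n\},\qquad B(P_0,Q_0)=\{v\in W:|N^+(v)\cap U|\leq\eps n\}.
\]
If both of these sets are non-empty, they form an $\eps$-cut.

\begin{claim}\label{claim:fingerprint}
If $P\Rightarrow Q$, then there are $P_0\subseteq P$ and $Q_0\subseteq Q$, each of size at most $1/\eps$, such that $P\subseteq A(P_0,Q_0)$ and $Q\subseteq B(P_0,Q_0)$.
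\end{claim}

\begin{proof}
Start with $P_0=\varnothing$. As long as some $v\in P$ has more than $\eps n$ in-neighbours in the current set $W$, add $v$ to $P_0$. This removes those in-neighbours from $W$, so the process stops after at most $1/\eps$ steps. Then every vertex of $P$ has at most $\eps n$ in-neighbours in $W$. Choose $Q_0\subseteq Q$ in the same way, so that every vertex of $Q$ has at most $\eps n$ out-neighbours in $U$. Since $P\Rightarrow Q$, we have $P\subseteq U$ and $Q\subseteq W$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:containers}]
Let $N=\lfloor n-s-\eps n\rfloor\geq n/2$. Suppose that a non-cyclic $m$-set $S$ is captured by no tight cut. Split it into non-empty sets $P\Rightarrow Q$, and take $P_0,Q_0$ from Claim~\ref{claim:fingerprint}. The resulting $\eps$-cut $(A,B)$ captures $S$, so it is not tight. Thus $P_0\cup Q_0\subseteq S\subseteq A\cup B$ and $|A\cup B|\leq N$. In particular, we may assume that $m\leq N$.

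Put $\ell=|P_0|+|Q_0|\leq2/\eps$. For a given $\ell$ there are at most $(2n)^\ell$ choices of $(P_0,Q_0)$. Each choice determines $A\cup B$, and leaves at most
\[
\binom{N-\ell}{m-\ell}\leq\Big(\frac mN\Big)^\ell\binom Nm\leq\Big(\frac{2m}{n}\Big)^\ell(1-\eps)^mf(s)
\]
choices of $S$. The last step uses $N\leq(1-\eps)(n-s)$. The number of sets $S$ is therefore at most
\[
\sum_{0\leq \ell\leq2/\eps}(4m)^\ell e^{-\eps m}f(s)\leq Ce^{-\eps m/2}f(s).\qedhere
\]
\end{proof}

\section{Tournaments with a tight cut}\label{sec:tight}

We first show that a single tight cut forces $T$ to be close to a blow-up of the cyclic triangle. Write $\sigma=(n-2d)/3$, so that $s=\lceil\sigma\rceil$, $a=\sigma+d=n-d-2\sigma$ and $n=\sigma+2a$. We will use several times that a tournament in which all in-degrees, or all out-degrees, are at most $r$ has at most $2r+1$ vertices.

\begin{claim}\label{claim:tight}
Every tight cut $(A,B)$, with separator $X$, satisfies $|A\cap B|\leq3\eps n$, $|X|\leq\sigma+2\eps n$,
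\[
a-6\eps n\leq|A|,|B|\leq a+12\eps n\qquad\text{and}\qquad e(A,X)+e(X,B)\leq7\eps n^2 .
\]
\end{claim}

\begin{proof}
All in-degrees in $T[A\cap B]$ are at most $\eps n$, so $|A\cap B|\leq2\eps n+1\leq3\eps n$. Also $|X|\leq s+\eps n\leq\sigma+2\eps n$. Summing in-degrees over $A$ gives
\[
\delta|A|\leq\binom{|A|}{2}+\eps n|A|+|X||A|-e(A,X).
\]
Divide by $|A|/2$, and do the same for the out-degrees in $B$, to get
\begin{equation}\label{eq:approx}
n-d\leq|A|+2|X|+2\eps n-\frac{2e(A,X)}{n},\qquad n-d\leq|B|+2|X|+2\eps n-\frac{2e(X,B)}{n}.
\end{equation}
In particular $|A|,|B|\geq n-d-2\sigma-6\eps n=a-6\eps n$. Adding the inequalities in \eqref{eq:approx} and using $|A|+|B|\leq n-|X|+3\eps n$, we find
\[
3\sigma+\frac2n\big(e(A,X)+e(X,B)\big)\leq3|X|+7\eps n .
\]
This gives $e(A,X)+e(X,B)\leq7\eps n^2$ and $|X|\geq\sigma-3\eps n$. Finally, $|A|+|B|\leq n-\sigma+6\eps n=2a+6\eps n$, which together with the lower bounds gives $|A|,|B|\leq a+12\eps n$.
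\end{proof}

Fix one tight cut $(A,B)$, and let $V_1=A$, $V_2=B\setminus A$ and $V_3=V\setminus(A\cup B)$, with indices in $\mathbb Z_3$. By Claim~\ref{claim:tight},
\begin{equation}\label{eq:partition}
|V_1|,|V_2|\geq a-9\eps n,\qquad\text{and}\qquad|V_i|\leq a+12\eps n,\quad e(V_{i+1},V_i)\leq7\eps n^2\quad\text{for all }i.
\end{equation}
Say that a tight cut $(A',B')$ has \emph{type $i$} if each of the sets $A'\setminus V_i$, $V_i\setminus A'$, $B'\setminus V_{i+1}$ and $V_{i+1}\setminus B'$ has size at most $6\rho n$.

\begin{claim}\label{claim:types}
Every tight cut has a type.
\end{claim}

\begin{proof}
Given a tight cut $(A',B')$, let $I=\{i:|A'\cap V_i|>\rho n\}$ and $J=\{j:|B'\cap V_j|>\rho n\}$. Both are non-empty, as $|A'|,|B'|\geq n/4$. There is no $j\in J$ with $j+1\in I$. Indeed, otherwise there would be more than $\rho^2n^2$ edges between $B'\cap V_j$ and $A'\cap V_{j+1}$, whereas at most $e(B',A')\leq\eps n^2$ of them go one way and at most $e(V_{j+1},V_j)\leq7\eps n^2$ go the other. Hence $|I|+|J|\leq3$, and one of $I,J$ is a singleton.

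Suppose that $I=\{i\}$. Then $|A'\setminus V_i|\leq2\rho n$. Since $|V_i|\leq|A'|+18\eps n$, also $|V_i\setminus A'|\leq3\rho n$. It follows that $|B'\cap V_i|\leq|V_i\setminus A'|+|A'\cap B'|\leq4\rho n$. As $i-1\notin J$, we get $|B'\setminus V_{i+1}|\leq5\rho n$. Finally, $|V_{i+1}|\leq|B'|+18\eps n$ gives $|V_{i+1}\setminus B'|\leq6\rho n$. So the cut has type $i$. If instead $J=\{j\}$, the same argument with the two sides interchanged, using $j+1\notin I$, shows that the cut has type $j-1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Define
\[
A_i=\{v\in V:|N^-(v)\cap V_{i+1}|\leq7\rho n\},\qquad B_i=\{v\in V:|N^+(v)\cap V_i|\leq7\rho n\}.
\]
Since $\eps n+6\rho n\leq7\rho n$, every tight cut $(A',B')$ of type $i$ has $A'\subseteq A_i$ and $B'\subseteq B_i$.

We next check that $(A_i,B_i)$ is a good cut whenever $|V_i|,|V_{i+1}|\geq(1/3-7\rho)n$. The in-degrees in $T[A_i\cap V_{i+1}]$ are at most $7\rho n$, so $|A_i\cap V_{i+1}|\leq14\rho n+1$. Each vertex of $A_i\cap V_{i+2}$ sends at least $n/4$ edges to $V_{i+1}$, so $|A_i\cap V_{i+2}|\leq28\eps n$ by \eqref{eq:partition}. Each vertex of $V_i\setminus A_i$ receives more than $7\rho n$ edges from $V_{i+1}$, so there are at most $\eps n/\rho$ such vertices. Together with the symmetric bounds for $B_i$, this shows that
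\[
|A_i\setminus V_i|,\ |B_i\setminus V_{i+1}|\leq15\rho n\qquad\text{and}\qquad|V_i\setminus A_i|,\ |V_{i+1}\setminus B_i|\leq\rho n .
\]
Thus $(A_i,B_i)$ is a $22\rho$-cut, and $|A_i\setminus B_i|,|B_i\setminus A_i|\geq(1/3-23\rho)n\geq n/4$. As $22\rho\leq\eta$, it is good.

By \eqref{eq:partition} and $a\geq n/3$, this applies to $i=1$. So (i) holds if all tight cuts have type $1$. Otherwise some tight cut has type $2$ or $3$, and one of its sides has all but at most $6\rho n$ of its vertices in $V_3$. Then
\[
a-7\rho n\leq|V_3|\leq\sigma+2\eps n=a-d+2\eps n .
\]
It follows that all three cuts $(A_i,B_i)$ are good, and that $d\leq8\rho n$. Consequently $\delta\geq(1/2-5\rho)n$ and $|V_i|\leq(1/3+3\rho)n$ for all $i$.

A vertex of $A_i\cap A_{i+1}$ would have in-degree at most $|V_i|+14\rho n<\delta$, so this set is empty. Considering out-degrees, $B_i\cap B_{i+1}$ is empty too. A vertex of $A_i\cap B_{i+1}$ would have at most $7\rho n$ in-neighbours and at most $7\rho n$ out-neighbours in $V_{i+1}$, which is also impossible. Hence $A_i\subseteq X_{i+1}$ and $B_{i+1}\subseteq X_i$ for all $i$, and (ii) holds.
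\end{proof}

For Lemma~\ref{lem:weight} we need to know that $jN/16$ well spread edges in an $N$-vertex graph destroy essentially as many independent sets as the deletion of $j$ vertices. We use Janson's inequality in the following form \cite[Theorem~2.18]{JLR}. Let $R$ be a binomial random subset of the vertices of a graph, and let $\mu$ be the expected number of edges inside $R$. Let $\overline\Delta$ be the sum of $\Pb[g\cup g'\subseteq R]$ over ordered pairs of intersecting, possibly equal, edges $g,g'$. Then $R$ is independent with probability at most $\exp(-\mu^2/\overline\Delta)$.

\begin{claim}\label{claim:independent}
Let $j\geq0$ be an integer, and let $H$ be an $N$-vertex bipartite graph with maximum degree at most $N/512$ and at least $jN/16$ edges. For every $m\geq512$, the number of independent $m$-sets in $H$ is at most $(1+2e^{-m/6})\binom{N-j}{m}$.
\end{claim}

\begin{proof}
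We may assume that $j\geq1$ and $m\leq N$. By K\H{o}nig's edge-colouring theorem, $H$ has a matching with at least $32j$ edges. In particular $j\leq N/64$. Let $\pi_k$ be the proportion of $k$-sets which are independent, and let $R$ contain each vertex independently with probability $\theta$. Since $\pi_k$ is non-increasing in $k$,
\begin{equation}\label{eq:transfer}
\pi_m\cdot\Pb[|R|\leq m]\leq\Pb[R\text{ is independent}].
\end{equation}

Suppose first that $m\leq N/2$, and take $\theta=m/(2N)$. Chernoff's bound gives $\Pb[|R|>m]\leq e^{-m/6}$. In Janson's inequality we have $\mu\geq jm^2/(64N)$ and $\overline\Delta\leq\mu(1+2\theta N/512)\leq\mu m/256$. So \eqref{eq:transfer} gives $\pi_m\leq(1+2e^{-m/6})e^{-4jm/N}$. This suffices, because
\[
\binom{N-j}{m}\Big/\binom Nm=\prod_{i=0}^{m-1}\Big(1-\frac{j}{N-i}\Big)\geq\Big(1-\frac{2j}{N}\Big)^m\geq e^{-4jm/N}.
\]

Now suppose that $m>N/2$, and put $r=N-m$ and $\beta=r/N<1/2$. The complement of an independent set meets every edge of the matching, so we may assume that $r\geq32j$. Take $\theta=m/N=1-\beta$. A binomial distribution with integer mean has that mean as a median \cite{KB}, so $\Pb[|R|\leq m]\geq1/2$. Also $1-\theta^2=\beta(2-\beta)\leq\beta^{1/3}$, since $\beta^2(2-\beta)^3$ increases on $[0,1/2]$ to the value $27/32$. Considering only the matching in \eqref{eq:transfer}, we obtain
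\[
\pi_m\leq2(1-\theta^2)^{32j}\leq2\beta^{10j}\leq\Big(\frac\beta2\Big)^j\leq\prod_{i=0}^{j-1}\frac{r-i}{N-i}=\binom{N-j}{m}\Big/\binom Nm.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
Let $A^\circ=A\setminus B$, $B^\circ=B\setminus A$ and $M=A\cap B$. Put
\[
b=e(B^\circ,A^\circ),\qquad j=\lfloor16b/n\rfloor,\qquad z=|X|+j .
\]

\noindent\textbf{Part (a).} Each vertex of $M$ lies in $B$, and so sends at most $\eta n$ edges to $A^\circ$. Summing in-degrees over $A^\circ$ therefore gives
\begin{equation}\label{eq:indegrees}
\delta|A^\circ|\leq\binom{|A^\circ|}{2}+|X||A^\circ|+\eta n|M|+b .
\end{equation}
Divide by $|A^\circ|/2\geq n/8$, and argue in the same way with the out-degrees in $B^\circ$. For both $Y=A^\circ$ and $Y=B^\circ$ we get
\begin{equation}\label{eq:sharp}
n-d\leq|Y|+2|X|+8\eta|M|+\frac{8b}{n}<|Y|+2|X|+\frac{|M|}{2}+\frac{j+1}{2}.
\end{equation}
The right-hand side is at most $|Y|+|M|+2z+1/2$, so (a) follows by integrality. Adding the two instances of \eqref{eq:sharp} gives $2(n-d)<n+3|X|+j+1$, and hence
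\begin{equation}\label{eq:weight}
n-2d\leq3|X|+j\leq3z .
\end{equation}
In particular $z\geq s$, as required.

\medskip\noindent\textbf{Part (b).} Let $H$ be the bipartite graph with vertex set $A\cup B$ formed by the $b$ edges directed from $B^\circ$ to $A^\circ$. It has $N=n-|X|\geq n/2$ vertices, maximum degree at most $\eta n\leq N/512$, and at least $jN/16$ edges. If the cut captures $S=P\cup Q$, then $S\cap A^\circ\subseteq P$ and $S\cap B^\circ\subseteq Q$, so $S$ is independent in $H$. Since $N-j=n-z$, Claim~\ref{claim:independent} gives (b).

\medskip\noindent\textbf{Part (c).} Now $3z=3s=n-2d$, so \eqref{eq:weight} forces $j=0$ and $|X|=s$. If $b\geq1$, then the captured sets are subsets of the $(n-s)$-set $A\cup B$ which do not contain both ends of one fixed edge of $H$. The number of such $m$-sets is
\[
f(s)-\binom{n-s-2}{m-2}\leq f(s)-\binom{n-s-3}{m-3}.
\]
Suppose that $b=0$. Adding the first inequality of \eqref{eq:sharp} for the two choices of $Y$ gives
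\[
2(n-d)\leq n+3s-(1-16\eta)|M|=2(n-d)-(1-16\eta)|M| .
\]
So $M=\varnothing$, $A\Rightarrow B$, and equality holds in \eqref{eq:indegrees} and in its analogue for $B$. Equality in \eqref{eq:indegrees} means that $X\Rightarrow A$ and that all vertices of $A$ have in-degree $\delta$. Thus $T[A]$ is regular, and $|A|=n-d-2s=a$. Similarly $B\Rightarrow X$, $T[B]$ is regular and $|B|=a$. Hence $T$ is standard, contrary to the assumption.
\end{proof}

\section{Completing the proof}\label{sec:completing}

For a real function $\varphi$ on the integers $y\geq s$, write $D\varphi(y)=\varphi(y)-\varphi(y+1)$. For $m\geq3$ and $k\leq3$, Pascal's rule gives $D^kf(y)=\binom{n-y-k}{m-k}\geq0$. In particular $f$ is non-increasing and convex. Call a triple of integers $z=(z_1,z_2,z_3)$ \emph{feasible} if
\[
z_1,z_2,z_3\geq s,\qquad z_1+z_2+z_3\geq n,\qquad z_i+2z_j\geq n-d\quad\text{for all }i\neq j .
\]

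\begin{claim}\label{claim:feasible}
For every feasible triple $z$ there is an admissible triple $x$ such that $\sum_i\varphi(z_i)\leq\sum_i\varphi(x_i)$ for every non-increasing convex $\varphi$.
\end{claim}

\begin{proof}
Assume that $z_1\leq z_2\leq z_3$. If $d=0$, take $x=(s,s,s)$. If $d\geq1$ and $z_1>n/3$, take the triple with sum $n$ and entries in $\{\lfloor n/3\rfloor,\lceil n/3\rceil\}$. In both cases $x_i\leq z_i$ for all $i$.

Otherwise, let $x=x(z_1)$ be as in \eqref{eq:triple}. Feasibility gives $x_1=z_1$, $x_2\leq z_2$ and $x_2+x_3\leq z_2+z_3$. If $x_3\leq z_3$, we are done. If not, $h=x_3-z_3$ satisfies $0<h\leq z_2-x_2$. Since $x_2\leq z_3$, convexity and monotonicity give
\[
\varphi(z_3)-\varphi(x_3)\leq\varphi(x_2)-\varphi(x_2+h)\leq\varphi(x_2)-\varphi(z_2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sizes}]
Part (b) was proved in the introduction, so we prove (a). Let $m_0=\max\{n_0,512\}$. We first show that for $m<m_0$ the error term alone is an upper bound, if $C$ is large enough. Note that $n-s\geq\lfloor2n/3\rfloor\geq\max\{2,n/2\}$. If $m>n-s$, then $N_m(T)=0$ by \eqref{eq:basic}. If $m\leq n-s$, then $N_m(T)\leq\binom nm\leq16^mf(s)$. Indeed, $\binom nm\leq2^n\leq16^m$ when $n<4m$, and otherwise $(n-i)/(n-s-i)\leq4$ for all $i<m$. This settles $m<m_0$, and with it the case $n<n_0$.

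Let $n\geq n_0$. We define a feasible triple $z$ which depends only on $T$. If there is no tight cut, let $z=(n,n,n)$. In case (i) of Lemma~\ref{lem:structure}, let $z=(z_1,n,n)$, where $z_1$ is the weight of the good cut. Both triples are feasible. In case (ii), let $z_i$ be the weight of $(A_i,B_i)$. Then $z_{i+1}\geq|X_{i+1}|\geq|A_i|$ and $z_{i-1}\geq|X_{i-1}|\geq|B_i|$, so Lemma~\ref{lem:weight}(a) gives $z_{i\pm1}+2z_i\geq n-d$. Moreover $V=X_1\cup A_1\cup B_1\subseteq X_1\cup X_2\cup X_3$, so $z_1+z_2+z_3\geq n$. Thus $z$ is again feasible.

Every set captured by a tight cut is captured by one of our at most three good cuts. For $m\geq m_0$, Lemmas~\ref{lem:containers} and~\ref{lem:weight}(b), together with $f(z_i)\leq f(s)$, therefore give
\begin{equation}\label{eq:final}
N_m(T)\leq\sum_{i=1}^3f(z_i)+6e^{-m/6}f(s)+Ce^{-cm}f(s).
\end{equation}
By Claim~\ref{claim:feasible}, we may replace $z$ by an admissible triple which does not depend on $m$.
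\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $q=1-p$, we have $\Pb[T_p\text{ is not Hamiltonian}]=\sum_mp^mq^{n-m}N_m(T)$. By the binomial theorem, $\sum_mp^mq^{n-m}\binom{n-y}{m}=q^y$ for $0\leq y\leq n$, and
\begin{equation}\label{eq:average}
\sum_mp^mq^{n-m}e^{-cm}\binom{n-s}{m}=q^s(q+pe^{-c})^{n-s}\leq q^se^{-c'pn},\qquad\text{where }c'=\frac{1-e^{-c}}{2}.
\end{equation}
Since $q^s\leq\Phi$, the two parts of Theorem~\ref{thm:sizes} give the two required inequalities.
\end{proof}

For the exact result we also have to identify the best admissible triple. As the example with $d=5$ suggests, convexity is not enough for this, and we use third differences.

\begin{claim}\label{claim:optimum}
Suppose that $3\mid n-2d$, and that $D^k\varphi(y)\geq0$ for $k=1,2,3$ and all $y\geq s$. Then every admissible triple $x$ satisfies $\sum_i\varphi(x_i)\leq\varphi(s)+2\varphi(a)$.
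\end{claim}

\begin{proof}
This is trivial for $d=0$, so assume that $a>s$. Let $g$ be the polynomial of degree at most two which agrees with $\varphi$ at $s$, $a$ and $a+1$. Its quadratic coefficient is non-negative, because $\varphi$ is convex.

We show that $\psi=g-\varphi$ is non-negative on the integers $y\geq s$. The function $u(y)=\psi(y+1)-\psi(y)$ is the sum of an affine function and $D\varphi$, so it is convex. Also $u(a)=0$ and $\sum_{y=s}^{a-1}u(y)=0$. Thus $u(y_0)\leq0$ for some $y_0<a$, and convexity gives $u(y)\geq0$ for all $y\geq a$. So $\psi(y)\geq\psi(a)=0$ for $y\geq a$. Within $[s,a]$, the integers with $u(y)\leq0$ form an interval ending at $a$. Hence $\psi$ first increases and then decreases between its zeros at $s$ and $a$, and it is non-negative there as well.

The triples $x$ and $(s,a,a)$ have the same sum. If $x_1\leq x_2\leq x_3$, then
\[
\sum_{i<j}(x_i-x_j)^2\leq2(x_3-x_1)^2\leq2d^2,
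\]
with equality throughout for $(s,a,a)$. So $\sum_ix_i^2\leq s^2+2a^2$, and therefore
\[
\sum_i\varphi(x_i)\leq\sum_ig(x_i)\leq g(s)+2g(a)=\varphi(s)+2\varphi(a).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For large $K$, both parts are vacuous unless $n\geq n_0$. Suppose that $T\in\mathcal T(n,\delta)$ is not standard. We claim that for all $m$,
\begin{equation}\label{eq:gap}
N_m(T)\leq f(s)+2f(a)-\binom{n-s-3}{m-3}+Ce^{-cm}f(s).
\end{equation}
For $m<m_0$ the last term alone is an upper bound, as before, and the other terms have a non-negative sum. For $m\geq m_0$, let $\varphi(s)=f(s)-\binom{n-s-3}{m-3}$ and $\varphi(y)=f(y)$ for $y>s$. For $k=1,2,3$ we have
\[
D^k\varphi(s)=\binom{n-s-k}{m-k}-\binom{n-s-3}{m-3}\geq0,
\]
and $D^k\varphi(y)=D^kf(y)\geq0$ for $y>s$. By Lemma~\ref{lem:weight}(c), the bound \eqref{eq:final} holds with $\varphi(z_i)$ in place of $f(z_i)$. Claims~\ref{claim:feasible} and~\ref{claim:optimum} give $\sum_i\varphi(z_i)\leq\varphi(s)+2\varphi(a)\leq\varphi(s)+2f(a)$, which proves \eqref{eq:gap}.

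The triple $(s,a,a)$ is admissible, so Theorem~\ref{thm:sizes}(b) provides $T'\in\mathcal T(n,\delta)$ with $N_m(T')\geq f(s)+2f(a)-Ce^{-cm}f(s)$ for all $m$. Hence
\begin{equation}\label{eq:compare}
N_m(T')-N_m(T)\geq\binom{n-s-3}{m-3}-Ce^{-cm}f(s)\qquad\text{for all }m.
\end{equation}
If $K\log n\leq m\leq n-s$, the right-hand side is at least $(n^{-3}-Cn^{-cK})f(s)$, which is positive for large $K$. So $T$ is not a maximizer. If also $m>a$, then no $m$-set lies inside one part of a standard tournament. Its non-cyclic $m$-sets are then exactly those which miss one part, and there are $f(s)+2f(a)$ of them. This proves (a).

For (b), multiply \eqref{eq:compare} by $p^mq^{n-m}$ and sum over $m$. Using \eqref{eq:average}, we get
\[
\Pb[T_p\text{ is Hamiltonian}]-\Pb[T'_p\text{ is Hamiltonian}]\geq q^s\big(p^3-Ce^{-c'pn}\big).
\]
This is positive when $p\geq K\log n/n$ and $K$ is large, so $T$ is not a minimizer.
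\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:exact} relies on the absence of slack in \eqref{eq:weight} when $3\mid n-2d$ and $z=s$. In the other two residue classes, Theorems~\ref{thm:main} and~\ref{thm:sizes} still give the asymptotic answer, but we do not know the exact extremal tournaments. We also do not know whether the logarithms in Theorem~\ref{thm:exact} can be removed, so that its conclusions hold as soon as $m$ or $pn$ exceeds a large constant. Our constant $c$ is very small, and Theorem~\ref{thm:sizes} says nothing about small values of $m$.

It would also be natural to ask these questions for oriented graphs, where the semidegree threshold for Hamiltonicity is about $3n/8$ \cite{KKO}. Strong connectivity no longer implies Hamiltonicity in that setting, so obstructions other than directed cuts would have to be counted.

\end{document}
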